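\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof for Private $k$-Means Under Continual Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dupr\'e la Tour, Henzinger and Saulpic showed that a $k$-means solution can be maintained
$\eps$-privately under $T$ insertions and deletions, with nearly the non-private approximation
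ratio and an additive error polylogarithmic in $T$. We give a short, self-contained proof of
their theorem. The algorithm refines a randomly projected grid by splitting the cells of largest
noisy variance, and clusters the noisy means of the resulting cells. The analysis needs neither a
private constant-factor approximation nor a dimension reduction theorem for clustering.
\end{abstract}

\section{Introduction}

Personal data is rarely collected once and for all. Records are added and withdrawn, and the
statistics computed from them are published again after each change. Differential privacy under
continual observation~\cite{DNPR} protects an individual against an observer who sees this whole
sequence of publications.

Counts and sums are easy to release in this model. Clustering is harder, since the clusters depend
on the data and can change completely from one step to the next. Dupr\'e la Tour, Henzinger and
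Saulpic~\cite{DHS23} nevertheless obtained an algorithm for $k$-means with almost the best
non-private approximation ratio. It touches the data only through counts and sums over fixed
regions, but a long chain of reductions leads from those numbers to the centers. This raises the
following question.

\begin{center}
\fbox{Can a near-optimal clustering be read directly from the noisy counts and sums?}
\end{center}

\subsection{Our Results.}

We show that it can. The input is a stream of $T$ steps, starting from the empty dataset. Each step
inserts a point of the ball $B(0,\Lambda)\subset\R^d$, deletes a point, or does nothing. Let $P_t$
be the dataset at time $t$, let $\opt_t$ be its optimal $k$-means cost, and let $n=\max_t|P_t|$.
Let $w^*$ be the best approximation ratio for static, non-private $k$-means. We prove the main
theorem of~\cite{DHS23} in the following form.

\begin{theorem}\label{thm:main}
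For all $\alpha,\eps>0$ there is an algorithm, $\eps$-differentially private under continual
observation, that outputs at each time $t$ a $k$-means solution $S_t$ and an estimate $U_t$ of its
cost. With probability at least $0.99$, for all $t$ simultaneously,
\[
\cost(P_t,S_t)\le U_t\le(1+\alpha)w^*\cdot\opt_t+\Delta
\qquad\text{and}\qquad
U_t\le(1+\alpha)\cost(P_t,S_t)+\Delta,
\]
where $\Delta=k^{O_\alpha(1)}\,d^2\log(n)^4\log(T)^{3.001}\cdot\Lambda^2/\eps$. The algorithm is
given neither $n$ nor $T$, and the same run solves $k'$-means with these guarantees for every
$k'\le k$.
\end{theorem}

In the usual range $\eps\le1$ the proof gives the smaller error
$k^{O_\alpha(1)}\,d\,(\log(nd)\log(Td))^{3.001}\Lambda^2/\eps$, and step $t$ takes time
$\poly(n,d,k,\log t)$ for fixed $\alpha$.

\subsection{Previous Works and Their Limits.}

The proof in~\cite{DHS23} starts from a noise-tolerant version of the greedy algorithm of Mettu and
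Plaxton~\cite{MP}, which gives a constant-factor approximation in low dimension. A reduction of
Nguyen~\cite{Nguyen} improves the constant to $(1+\alpha)w^*$. The theorem of Makarychev,
Makarychev and Razenshteyn~\cite{MMR}, that a random projection preserves the cost of every
$k$-partition, extends the result to high dimension. A further decomposition of the clusters into
fixed cells is then needed to lift the centers back to $\R^d$ and to estimate their cost.

The same authors later streamlined the argument and carried it to other privacy
models~\cite{DHS24}. That version, the simplest we know of, keeps all four stages. It also has
better bounds under $(\eps,\delta)$-privacy, which we do not study. The streaming algorithms
of~\cite{EMZ,Cohen} use little space, but do not support deletions.

The construction closest to ours is the static net tree of Chang, Ghazi, Kumar and
Manurangsi~\cite{CGKM}. It expands the nodes of largest noisy count at each level, and charges the
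others to nodes far from the optimal centers. We borrow this pigeonhole idea. Their tree yields a
coreset for the \emph{projected} points, so dimension reduction and lifting are still required.
Google's library~\cite{CK} clusters the noisy means of the leaves of a hash tree, as we do, but to
our knowledge without an approximation guarantee.

\subsection*{Our Techniques.}

We use the projection only to sort the points into cells. All costs are measured in $\R^d$, so
there is nothing to lift.

The noisy count, sum and sum of squared norms of a cell give an upper bound on the cost of serving
the whole cell from any one center. Adding these bounds over a partition into cells gives a function
$U(S)\ge\cost(P,S)$, \emph{however bad the projection is}. Up to a nonnegative constant, $U$ is the
objective of a weighted $k$-means instance, so a non-private algorithm minimizes it within a factor
$w^*$. It remains to show that $U$ is nearly tight at one fixed solution, the optimum. For this we
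only have to control the $k$ distances from each point to the optimal centers, on average over the
points, and a Gaussian moment does that. Cells far from the projected centers are then served well
by a single center. The other cells are few, and splitting by variance makes them harmless. The
function $U$ also serves as the cost estimate, and as the criterion for choosing among projections
and among guesses of $n$.

The ingredients have known origins. The three statistics of a cell are those of BIRCH~\cite{BIRCH}.
Replacing groups of points by their means plus an additive offset is due to Feldman, Schmidt and
Sohler~\cite{FSS}. Separating the cells near the centers from the others is standard for
coresets~\cite{HM,FS}, and analysing a projection one query point at a time follows Indyk and
Naor~\cite{IN}. From~\cite{DHS23} we keep the counters on fixed cells, and the use of independent
copies with summable privacy budgets, compared by estimated cost. Our contribution is
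Lemma~\ref{lem:tight}, which replaces the four stages above.

\subsection*{Organization of the paper}

Section~\ref{sec:static} builds and analyses $U$ for a static dataset. Section~\ref{sec:private}
adds the noise and proves Theorem~\ref{thm:main} for $\eps\le1$. Appendix~\ref{ap:prelim} proves two
standard estimates, and Appendix~\ref{ap:large} covers $\eps>1$.

\section{Preliminaries}\label{sec:prelim}

Datasets are multisets, and $\cost(P,S)=\sum_{p\in P}\dist(p,S)^2$. We write $\cost(P,c)$ when
$S=\{c\}$. We use $\log$ for the base-$2$ logarithm.

\paragraph{Assumption.}
We rescale so that $\Lambda=1$, and call $B$ the closed unit ball. We take $\alpha\le1$ and
$k,n,T\ge2$; the case $k=1$ is covered by $k'=1$. A \emph{solution} is a nonempty set of at most $k$
points of $B$. This loses nothing, as projecting a center onto $B$ does not increase its distance to
any data point. We fix a polynomial-time non-private algorithm $\calA$ with ratio $w^*=O(1)$.

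\paragraph{Parameters.}
Choose $\eta$, depending only on $\alpha$, such that $1/\eta\ge20$ is an integer and
\begin{equation}\label{eq:eta}
(1+2\eta)^3(1+20\eta)(1+\eta)\le1+\alpha .
\end{equation}
Set $u=\lceil\ln(2k)/\eta\rceil$, $m=2u/\eta$ and $K=k(9/\eta)^m$. Then $m=O_\alpha(\log k)$, so both
$2^m$ and $K$ are $k^{O_\alpha(1)}$. We will use twice the inequality
\begin{equation}\label{eq:tri}
(x+y)^2\le(1+\eta)x^2+(1+1/\eta)y^2 .
\end{equation}

\subsection{Grid Decomposition}

Let $\Phi$ be an $m\times d$ matrix with independent $N(0,1/m)$ entries. It maps $B$ into the cube
$[-\|\Phi\|_F,\|\Phi\|_F]^m$, which is the \emph{cell} of level $0$. \emph{Splitting} a cell halves
all its sides and partitions it into $2^m$ cells of the next level. Cells of level $i$ have diameter
$\rho_i=2^{1-i}\sqrt m\,\|\Phi\|_F$. For a cell $A$, let $P_A=\{p\in P:\Phi p\in A\}\subset\R^d$.

The next two lemmas are proved in Appendix~\ref{ap:prelim}, by a volume bound and by the moments of
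the $\chi^2$ distribution.

\begin{lemma}\label{lem:volume}
At most $(9/\eta)^m$ cells of level $i$ are within distance $\rho_i/\eta$ of a given point of $\R^m$.
\end{lemma}

\begin{lemma}\label{lem:moment}
Fix a point $p$ and a solution $S$. Let $M_p$ be the least $M\ge1$ such that
\[
\|p-c\|/M\le\|\Phi(p-c)\|\le M\|p-c\|\qquad\text{for all }c\in S.
\]
Then $\Ex[M_p^4]\le1+5\eta$.
\end{lemma}

\subsection{Differential Privacy}

As in~\cite{DHS23}, the stream is fixed in advance. We call two streams \emph{neighboring} if they
differ in at most two time steps. This includes changing one update, and adding a point together
with its later deletion. An algorithm is $\eps$-differentially private ($\eps$-DP) under continual
observation if, between neighboring streams, the probability of any set of output sequences changes
by a factor at most $e^\eps$.

Our only tool is the Laplace mechanism~\cite{DMNS}. Let $y$ be a vector computed from the stream, and
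add independent Laplace noise of scale $b_j$ to each coordinate $y_j$. If
$\sum_j|y_j-y'_j|/b_j\le\eps$ for all neighboring streams, then the two densities have ratio at most
$e^\eps$. Hence the noisy vector, and anything computed from it, is $\eps$-DP.

\section{A Static Summary from Noisy Sums}\label{sec:static}

In this section $P\subset B$ is a fixed dataset with at most $n$ points, where $n\ge1$. Let
$\psi(p)=(1,p,\|p\|^2)$, and let $(n_A,s_A,q_A)=\sum_{p\in P_A}\psi(p)$ be the \emph{statistics} of a
cell $A$. They determine the cost of serving $A$ from one center:
\begin{equation}\label{eq:quad}
\cost(P_A,c)=n_A\|c\|^2-2\langle s_A,c\rangle+q_A .
\end{equation}
We are given a number $E>0$ and estimates $(\tilde n_A,\tilde s_A,\tilde q_A)$. We say that they are
\emph{$E$-accurate} if $|\tilde n_A-n_A|$, $\|\tilde s_A-s_A\|$ and $|\tilde q_A-q_A|$ are all at most
$E$. Let $w_A$ be the least positive multiple of $E$ that is at least
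$\max(\tilde n_A,\|\tilde s_A\|)$, and define
\[
\mu_A=\tilde s_A/w_A,\qquad v_A=\tilde q_A-w_A\|\mu_A\|^2+5E,\qquad g_A(c)=w_A\|c-\mu_A\|^2+v_A .
\]
One should read $w_A$, $\mu_A$ and $v_A$ as the noisy weight, mean and (total) variance of the cell.
Note that $\mu_A\in B$ always. Algorithm~\ref{alg:summary} splits cells according to $v_A$.

\begin{algorithm}[H]
\caption{$\textsc{Summary}(\Phi,L,E)$}\label{alg:summary}
\begin{algorithmic}[1]
\State Let $N=K+KL/\eta^2$, and start from the $2^m$ cells of level $1$.
\For{$i$ from $1$ to $L-1$}
\State Among the current cells of level $i$, split the $N$ with largest $v_A$ (all, if there are fewer).
\EndFor
\State Call the unsplit cells \emph{leaves}. Let $Q$ contain $w_A/E$ copies of $\mu_A$ for each leaf $A$.
\State \textbf{Output:} $Q$, and the function $U(S)=\sum_{A\text{ leaf}}\min_{c\in S}g_A(c)$.
\end{algorithmic}
\end{algorithm}

There are at most $2^mNL$ leaves, and the corresponding sets $P_A$ partition $P$. In the two lemmas
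below, accuracy refers to all cells of levels $1,\dots,L$. The first holds for every $\Phi$.

\begin{lemma}\label{lem:upper}
Suppose that the estimates are $E$-accurate. Then:
\begin{enumerate}
\item[(a)] $\cost(P_A,c)\le g_A(c)\le\cost(P_A,c)+10E$ for each such cell $A$ and each $c\in B$;
\item[(b)] $\cost(P,S)\le U(S)$ for each solution $S$;
\item[(c)] $U(\calA(Q))\le w^*\cdot U(S)$ for each solution $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|s_A\|\le n_A$, we have $n_A-E\le w_A\le n_A+2E$. Thus
$g_A(c)-5E=w_A\|c\|^2-2\langle\tilde s_A,c\rangle+\tilde q_A$ differs from~\eqref{eq:quad} by at most
$2E+2E+E$, which is (a). Summing the left inequality of (a) over the leaves gives (b). Finally,
$U(S)=E\cdot\cost(Q,S)+\sum_{A\text{ leaf}}v_A$, and $v_A=g_A(\mu_A)\ge0$ by (a). This gives (c).
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{lem:tight}
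Fix $P$, a solution $S$, and $E,L$ with $4^L\ge64dmn/E$. With probability at least $1/2$, the matrix
$\Phi$ is \emph{good for $S$}, meaning that for every choice of $E$-accurate estimates,
\[
U(S)\le(1+\alpha)\cost(P,S)+k^{O_\alpha(1)}L^2E .
\]
\end{lemma}

\begin{proof}
Let $\delta=\sqrt{E/n}$ and $x_p=\dist(p,S)+\delta$. We have $\Ex\|\Phi\|_F^2=d$. By
Lemma~\ref{lem:moment}, the nonnegative variable $\sum_p(M_p^4-1)x_p^2$ has mean at most
$5\eta\sum_px_p^2$. Applying Markov's inequality to both, with probability at least $1/2$,
\[
\|\Phi\|_F^2\le4d\qquad\text{and}\qquad\sum_{p\in P}M_p^4x_p^2\le(1+20\eta)\sum_{p\in P}x_p^2 .
\]
Fix such a $\Phi$, and any $E$-accurate estimates. The first bound and the condition on $L$ give
$2\rho_L\le\delta$. Define the \emph{budget} of a cell, and the cost of serving it from its best
center, by
\[
F(A)=(1+2\eta)^2\sum_{p\in P_A}M_p^4x_p^2,\qquad h(A)=\min_{c\in S}\cost(P_A,c).
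\]
Let $F$ be the budget of the cell of level $0$. The second bound, \eqref{eq:tri} and~\eqref{eq:eta}
give
\begin{equation}\label{eq:budget}
(1+2\eta)F\le(1+\alpha)\bigl(\cost(P,S)+E/\eta\bigr).
\end{equation}
Call a cell of level $i$ \emph{near} if $i<L$ and it is within distance $\rho_i/\eta$ of $\Phi S$.
Call it \emph{far} otherwise. By Lemma~\ref{lem:volume}, each level has at most $K$ near cells.

\medskip\noindent\textbf{A far cell has $h(A)\le F(A)$.}
Let $A$ have level $i$. Pick any $z\in A$, and let $a\in S$ minimize $\|z-\Phi a\|$. Take $p\in P_A$,
and let $c\in S$ be its closest center in $\R^d$. Then
\[
\|\Phi(p-a)\|\le\rho_i+\|z-\Phi a\|\le\rho_i+\|z-\Phi c\|\le2\rho_i+\|\Phi(p-c)\| .
\]
As $A$ is far, either $\rho_i\le\eta\|\Phi(p-c)\|$, or $i=L$ and $2\rho_i\le\delta$. In both cases,
\[
\|p-a\|\le M_p\|\Phi(p-a)\|\le M_p\bigl((1+2\eta)\|\Phi(p-c)\|+\delta\bigr)\le(1+2\eta)M_p^2x_p .
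\]
Squaring and summing over $P_A$ proves the claim.

\medskip\noindent\textbf{Every cell has $h(A)\le F(A)+2v_A/\eta$.}
Since $v_A\ge0$, we may assume that $P_A$ is nonempty. Let $y$ be its mean and $V=\cost(P_A,y)$, so
that $h(A)=V+n_A\dist(y,S)^2$. For each $p\in P_A$ we have $\dist(y,S)\le\dist(p,S)+\|p-y\|$. Summing
\eqref{eq:tri} over these points yields
\[
h(A)\le(1+\eta)\cost(P_A,S)+(2+1/\eta)V\le F(A)+2V/\eta .
\]
Moreover $V\le\cost(P_A,\mu_A)\le g_A(\mu_A)=v_A$, by Lemma~\ref{lem:upper}(a).

\medskip\noindent\textbf{A near leaf has $v_A\le\eta^2F/(KL)+10E$.}
Its level is below $L$ and it was not split, so $N$ cells of that level were preferred to it. At
least $N-K=KL/\eta^2$ of them are far. They are disjoint, so one of these far cells $A'$ has
$F(A')\le\eta^2F/(KL)$. By Lemma~\ref{lem:upper}(a) and the first claim,
\[
v_A\le v_{A'}\le\min_{c\in S}g_{A'}(c)\le h(A')+10E\le F(A')+10E .
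\]

\medskip\noindent\textbf{Summing over the leaves.}
The budgets of the leaves add up to $F$, and at most $KL$ leaves are near. Using the first claim for
the far leaves and the other two for the near ones,
\[
U(S)\le\sum_{A\text{ leaf}}\bigl(h(A)+10E\bigr)
\le F+KL\cdot\frac2\eta\Bigl(\frac{\eta^2F}{KL}+10E\Bigr)+10\cdot2^mNLE .
\]
The right side is $(1+2\eta)F+k^{O_\alpha(1)}L^2E$, and~\eqref{eq:budget} concludes.
\end{proof}

\section{Differential Privacy at All Time Steps: Proof of Theorem~\ref{thm:main}}\label{sec:private}

We assume here that $\eps\le1$. Let $\Phi_1,\Phi_2,\dots$ be independent copies of $\Phi$, each with
its own grid. At time $t$ we use the first $\ell$ grids, down to level $\ell$, where
$\ell=\lceil C\log(tdk)\rceil$ and $C$ is a large constant depending on $\alpha$.

\subsection{Privately Counting on Cells}

We use the dyadic counters of~\cite{DNPR,CSS}. Set $\kappa=1/3000$,
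$\zeta=\sum_{j\ge1}j^{-1-\kappa}$ and $b=12\sqrt d\,\zeta^3/\eps$. Consider a cell $A$ of level
$i\ge1$ in grid $r$, and a dyadic time interval $I$ of length $2^{j-1}$, where $j\ge1$. Let $y(A,I)$ be
the sum of $\pm\psi(p)$ over the updates during $I$ with $\Phi_rp\in A$, where insertions count
positively and deletions negatively. Add to each of its coordinates independent Laplace noise of
scale $b\,(rij)^{1+\kappa}$.

The binary expansion of $t$ partitions $\{1,\dots,t\}$ into dyadic intervals of distinct lengths, all
with $j\le\ell$. Our estimate of the statistics of $A$ at time $t$ is the sum of the noisy $y(A,I)$
over these intervals. Define
\[
\sigma_L=b\,(\ell^2L)^{1+\kappa},\qquad
E_L=2m\ell\sqrt d\,\sigma_L=24\zeta^3\,m\,d\,L^{1+\kappa}\ell^{3+2\kappa}/\eps\ \ge1 .
\]

\begin{lemma}\label{lem:count}
These estimates are $\eps$-DP under continual observation. At each time $t$, with probability at
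least $1-2^{-\ell}$, for all $r,L\le\ell$ the estimates for levels $1,\dots,L$ of grid $r$ are
$E_L$-accurate.
\end{lemma}

\begin{proof}
Fix the matrices, which are independent of the data. We pass from a stream to a neighboring one by
adding or removing at most four updates. For each triple $(r,i,j)$, an update affects one vector
$y(A,I)$, and changes it by $\|\psi(p)\|_1\le3\sqrt d$ in $\ell_1$ norm. Only finitely many vectors are
used up to time $T$, and the Laplace mechanism applies because
\[
4\cdot3\sqrt d\sum_{r,i,j\ge1}\frac1{b\,(rij)^{1+\kappa}}=\eps .
\]

The error $Z$ in one coordinate of a cell of level $i$ is a sum of at most $\ell$ independent Laplace
variables of scale at most $\sigma_i$. Each such variable $X$ has $\Ex\,e^{X/(2\sigma_i)}\le4/3$.
By Markov's inequality and symmetry, $\Pr[|Z|>2m\ell\sigma_i]\le2(4/3)^\ell e^{-m\ell}$. There are at
most $\ell^2\,2^{m\ell}(d+2)\le2^{(m+3)\ell}$ coordinates to consider. As $m\ge40$, a union bound gives
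failure probability at most $2\bigl(\frac{32}3(2/e)^m\bigr)^\ell\le2^{-\ell}$. Otherwise every
coordinate at a level $i\le L$ has error at most $E_L/\sqrt d$.
\end{proof}

\subsection{Choosing a Summary}

Because every summary bounds the cost from above, we can try all grids and all depths and keep the
smallest bound.

\begin{algorithm}[H]
\caption{\textsc{Private-$k$-Means}, at time $t$}\label{alg:main}
\begin{algorithmic}[1]
\For{all $r,L\in\{1,\dots,\ell\}$}
\State Let $(Q_{r,L},U_{r,L})=\textsc{Summary}(\Phi_r,L,E_L)$, computed from the estimates at time $t$.
\State Compute the \emph{candidate} $S_{r,L}=\calA(Q_{r,L})$.
\EndFor
\State Define $\hat U(S)=\min_{r,L}U_{r,L}(S)$.
\State \textbf{Output:} a candidate $S_t$ minimizing $\hat U$, and $U_t=\hat U(S_t)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\eps\le1$]
Algorithm~\ref{alg:main} only post-processes the estimates, so it is $\eps$-DP by
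Lemma~\ref{lem:count}. It uses neither $n$ nor $T$.

Fix $t$ and an optimal solution $S^*$ for $P_t$. Let $n_t=\max(1,|P_t|)\le\min(n,t)$ and
$L_*=\lceil\log_4(64dmn_t)\rceil$. Then $L_*\le\ell$ for $C$ large enough. Since $E_{L_*}\ge1$,
Lemma~\ref{lem:tight} applies to $P_t$, $E_{L_*}$ and $L_*$, and ``good'' refers to these parameters.
Its additive term is at most
\[
\Delta_0=k^{O_\alpha(1)}\,d\,\log(nd)^{3+\kappa}\log(Td)^{3+2\kappa}/\eps .
\]
Consider the following three events.
\begin{enumerate}
\item The estimates are accurate, as in Lemma~\ref{lem:count}. This fails with probability at most
$2^{-\ell}$.
\item Some $\Phi_r$ with $r\le\ell$ is good for $S^*$. This fails with probability at most $2^{-\ell}$.
\item For each candidate $S_{r,L}$, some $\Phi_{r'}$ with $r'\le\ell$ is good for it. The candidate is
independent of the $\ell-1$ matrices $\Phi_{r'}$ with $r'\ne r$. Conditioning on it and taking a union
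bound over the candidates, this fails with probability at most $\ell^22^{1-\ell}$.
\end{enumerate}
Suppose that all three hold. Lemma~\ref{lem:upper}(b) gives $\cost(P_t,S_t)\le U_t$. With $r$ as in the
second event, Lemma~\ref{lem:upper}(c) gives
\[
U_t\le U_{r,L_*}(S_{r,L_*})\le w^*\cdot U_{r,L_*}(S^*)\le(1+\alpha)w^*\cdot\opt_t+w^*\Delta_0 .
\]
With $r'$ given by the third event for the candidate $S_t$,
\[
U_t\le U_{r',L_*}(S_t)\le(1+\alpha)\cost(P_t,S_t)+\Delta_0 .
\]
We have $w^*\Delta_0\le\Delta$, because $\log(xd)\le\log(x)\log(2d)$ for $x\ge2$ and
$\log(2d)^7=O(d)$.

For $k'\le k$, run $\calA$ with $k'$ centers on the same summaries. Lemma~\ref{lem:tight} allows
solutions with fewer than $k$ centers, so the argument is unchanged. If $\calA$ is randomized, repeat
each call $O(\ell)$ times and keep the cheapest result on $Q_{r,L}$, so that the call fails with
probability at most $2^{-\ell}$. Over all $k'$, the failure probability at time $t$ is then at most
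$5k\ell^22^{-\ell}\le1/(200t^2)$ for $C$ large enough. The sum over all $t$ is less than $0.01$.
\end{proof}

\paragraph{Running time.}
The estimate for a cell equals its exact statistics plus at most $\ell$ noise vectors. We may therefore
store $P_t$, and draw and record each noise vector when it is first needed. A call to \textsc{Summary}
inspects at most $2^mNL$ cells. When the estimates are accurate, $|Q|\le n+2\cdot2^mNL$. On the event
of the theorem, step $t$ thus takes $\poly(n,d,k,\log t)$ operations on real numbers.

\section{Conclusion}

The guarantee of~\cite{DHS23} for $k$-means follows from one splitting rule, one moment bound and the
Laplace mechanism. The argument relies on the identity~\eqref{eq:quad}, which is specific to squared
distances. We leave open whether $k$-median admits an equally direct treatment.

\appendix

\section{Missing Proofs for the Preliminaries (Section~\ref{sec:prelim})}\label{ap:prelim}

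\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Take the given point as origin. The cells in question have side $\lambda=\rho_i/\sqrt m$, and lie in
the ball of radius $R=2\rho_i/\eta$. The function $\exp(m/2-m\|x\|^2/(2R^2))$ is at least $1$ on this
ball. Integrating it over $\R^m$ bounds the volume of the ball by
$(2\pi eR^2/m)^{m/2}\le(9\lambda/\eta)^m$. Each cell has volume $\lambda^m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
If $S=\{p\}$ then $M_p=1$. Otherwise, for $c\in S\setminus\{p\}$, let
$X_c=\|\Phi(p-c)\|^2/\|p-c\|^2$. It is distributed as $\chi^2_m/m$, so
\[
\Ex[X_c^u]=\prod_{j=0}^{u-1}\Bigl(1+\frac{2j}m\Bigr),\qquad
\Ex[X_c^{-u}]=\prod_{j=1}^{u}\Bigl(1-\frac{2j}m\Bigr)^{-1}.
\]
Both are at most $(1-\eta)^{-u}$, as $2u/m=\eta$. Since $M_p^{2u}\le\sum_c(X_c^u+X_c^{-u})$ and
$u\ge2$, Jensen's inequality gives
\[
\Ex[M_p^4]\le\Ex[M_p^{2u}]^{2/u}\le(2k)^{2/u}(1-\eta)^{-2}\le e^{2\eta}(1-\eta)^{-2}\le1+5\eta,
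\]
where the last step uses $\eta\le1/20$.
\end{proof}

\section{Extension to $\eps>1$}\label{ap:large}

The analysis in~\cite{DHS23} contains additive terms that do not decrease with $\eps$, so it implicitly
takes $\eps$ to be bounded. For completeness, we check that the stated bound holds for all $\eps>1$ as
well. The tree must now have about $\log\eps$ more levels, and we compensate by sharpening the counters.

Take $\ell=\lceil C\log(tdk\eps)\rceil$ and $D=\lceil\sqrt\eps\rceil$. Replace each coordinate $x$ of
$\psi(p)$ by the two numbers $x'=\lfloor Dx\rfloor/D$ and $x''=Dx-\lfloor Dx\rfloor$. Both lie in
$[-1,1]$, and $x=x'+x''/D$. The new vector has $\ell_1$ norm at most $6d$, so we multiply $b$ by
$2\sqrt d$. The proof of Lemma~\ref{lem:count} then gives privacy and, with the same probability, error
at most
\[
e_L=48\zeta^3\,m\,d\,L^{1+\kappa}\ell^{3+2\kappa}/\eps
\]
in each coordinate at levels up to $L$. We recombine the sums of $x'$ and $x''$ in one of two ways.
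\begin{enumerate}
\item[(i)] If $e_L\ge1/(2D)$, we use them as they are, and take $E_L=2\sqrt d\,e_L$.
\item[(ii)] If $e_L<1/(2D)$, rounding to a multiple of $1/D$ recovers the sum of the $x'$ exactly, and we
take $E_L=\sqrt d\,e_L/D$.
\end{enumerate}
In both cases the estimates are $E_L$-accurate and $E_L\ge\eps^{-2}$. Hence the proof in
Section~\ref{sec:private} applies with $L_*=\lceil\log_4(64dmn_t\eps^2)\rceil\le\ell$, and gives
additive error $k^{O_\alpha(1)}L_*^2E_{L_*}$. Put
$Y=k^{O_\alpha(1)}d^{3/2}\log(nd)^{3+\kappa}\log(Td)^{3+2\kappa}$.

If $L_*$ falls in case (ii), this error is at most $Y\log(2\eps)^7/\eps^{3/2}=O(Y/\eps)$. In case (i) it
is at most $Y\log(2\eps)^7/\eps$. But then $\sqrt\eps\le4\eps e_{L_*}=O(md\ell^5)$, which forces
$\log(2\eps)=O_\alpha(\log(dk)+\log\log(2T))$. So
$\log(2\eps)^7=O_\alpha(\log(dk)^7\log(T)^\kappa)$. Since $3+3\kappa=3.001$, the error is at most
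$\Delta$ in both cases.

\end{document}
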